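\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathop{\mathrm{E}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}

\begin{document}
\title{Faster Approximation of Average Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Studies of social networks often summarize a graph by its {\em average
distance}. The best known method for estimating this number within a
$1\pm\epsilon$ factor uses $O(1/\epsilon^2)$ single-source shortest-path
computations. We give a randomized algorithm that uses $O(1/\epsilon)$, in any
strongly connected weighted graph, and prove that this number is optimal. For
arbitrary directed graphs, our method estimates the size of the transitive
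closure in time $O(m/\epsilon)$ and, with unit edge lengths, the average
distance between reachable pairs in time $O(mn^{1/3}/\epsilon)$.
\end{abstract}

\section{Introduction}

The average distance of a network counts the ``degrees of separation'' between
its typical members. It is one of the two statistics by which Watts and
Strogatz \cite{WS} characterized small worlds, and much effort has gone into
measuring it for the web \cite{Broder} and for online social networks
\cite{Backstrom}.

Let $G$ be a directed graph with $n\ge2$ vertices, $m$ edges and positive edge
lengths. An undirected edge is treated as two opposite edges. If $G$ is
strongly connected, its average distance is
$$\frac{W}{n(n-1)},\qquad\mbox{where } W=\sum_{u,v}d(u,v).$$
We call a computation of all distances out of one vertex, or of all distances
into one vertex, a {\em search}. A search takes time $O(m+n\log n)$ \cite{FT},
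or $O(m+n)$ with unit lengths. We can find $W$ exactly from $n$ searches, but
this is too slow for large networks. We ask how many searches are needed to
find it within a $1\pm\epsilon$ factor.

Indyk \cite{Indyk} and Goldreich and Ron \cite{GR} estimated the average
distance by sampling pairs of vertices. Eppstein and Wang \cite{EW} observed
that searches from $O(\log n/\epsilon^2)$ random vertices estimate the average
distance of {\em every} vertex at once, to within $\epsilon$ times the diameter.
Cohen et al.\ \cite{CDPW} obtained relative error $\epsilon$ from
$O(1/\epsilon^3)$ searches. Chechik, Cohen and Kaplan \cite{CCK} reduced this to
$O(1/\epsilon^2)$, both for the individual vertices and for $W$; their bound for
$W$ extends to strongly connected graphs through round-trip distances. They
suggested that the exponent $2$ is optimal for the individual vertices. To our
knowledge no better bound has been found for $W$, and no matching lower bound
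for either problem.

When $G$ is not strongly connected, one averages over the pairs that are joined
by a path. Cohen's algorithm \cite{Cohen} estimates the number of these pairs,
the size of the transitive closure, in time $O((m+n)/\epsilon^2)$. Amossen et
al.\ \cite{ACP} improved the dependence on $\epsilon$ for two layers of edges,
leaving general graphs open. For the average distance to the reachable vertices,
Cohen et al.\ \cite{CDPW} proposed an estimator with no worst-case guarantee.

In this paper we show that the number of searches necessary and sufficient to
estimate $W$ is
$$\Theta(\min\{n,1/\epsilon\}).$$
We also confirm that the individual vertices need
$\Omega(\min\{n,1/\epsilon^2\})$ searches, so their total is quadratically easier
to estimate than they are. In the distributed CONGEST model we obtain bounds
that match up to a logarithmic factor on networks of small diameter. For
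arbitrary directed graphs, we estimate the size of the transitive closure in
time $O((m+n)/\epsilon)$ and, with unit lengths, the average distance between
reachable pairs in time $O((m+n)n^{1/3}/\epsilon)$. We do not know whether the
factor $n^{1/3}$ is optimal, and we prove no lower bound on the running time of
unrestricted sequential algorithms.

Our starting point is the simultaneous estimate of Eppstein and Wang. With $k$
samples it has error about $1/\sqrt k$ at every vertex. These errors are
correlated and need not cancel when summed. However, a single search in the
opposite direction reveals the error at any one vertex exactly. A second sample
of size $k$ therefore estimates the average error to within a $1/\sqrt k$
fraction of its typical size, leaving an error of about $1/k$. This kind of
correction is not new. It is the difference estimator of survey sampling
\cite{SSW}, and it was used to replace $1/\epsilon^2$ by $1/\epsilon$ in
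communication protocols by Woodruff and Zhang \cite{WZ} and by Gopalan et al.\
\cite{GMRSW}. We show how to carry it out with shortest-path computations, and
with relative error even when a few distant pairs dominate the sum.

Throughout, $0<\epsilon<1$, and we assume unit-cost arithmetic and random
sampling. Our algorithms succeed with constant probability greater than $1/2$;
the median of $O(\log n)$ independent runs succeeds with high probability.

\section{The Algorithm}

Suppose that $G$ is strongly connected. We begin with a subroutine MEAN for
averaging a bounded function. Let $\alpha$ and $\beta$ be probability
distributions on the vertices, and let $g(u,v)\in[0,1]$ be a value that we can
compute once we know $d(u,v)$. Put
$$c_u=\sum_v\beta(v)\,g(u,v),\qquad \gamma=\sum_u\alpha(u)\,c_u .$$
MEAN estimates $\gamma$ using $2k$ searches.

\medskip
\noindent{\bf Algorithm MEAN$(\alpha,\beta)$:}
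\begin{enumerate}
\item Draw $v_1,\dots,v_k$ independently from $\beta$, and search into each of
them. For every vertex $u$, set $\hat c_u=\frac1k\sum_{j}g(u,v_j)$.
\item Draw $u_1,\dots,u_k$ independently from $\alpha$, and search out of each
of them, obtaining $c_{u_i}$ exactly.
\item Return
$$\hat\gamma=\sum_u\alpha(u)\,\hat c_u+\frac1k\sum_{i=1}^k(c_{u_i}-\hat c_{u_i}).$$
\end{enumerate}

Step 1 is the estimator of \cite{EW}. The correction in the other two steps is
governed by a standard fact.

\begin{lemma}[Difference estimator, see \cite{SSW}]\label{diff}
Let $x_u$, $\hat x_u$ and $w_u>0$ be fixed real numbers indexed by a finite set,
and let $Z=\sum_u w_u$. Draw $u_1,\dots,u_k$ independently, choosing $u$ with
probability $w_u/Z$. Then
$$X=\sum_u\hat x_u+\frac Zk\sum_{i=1}^k\frac{x_{u_i}-\hat x_{u_i}}{w_{u_i}}$$
has expected value $\sum_u x_u$ and variance at most
$\frac Zk\sum_u(x_u-\hat x_u)^2/w_u$.
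\end{lemma}

\begin{proof}
The $k$ variables $Z(x_{u_i}-\hat x_{u_i})/w_{u_i}$ are independent. Each has
mean $\sum_u(x_u-\hat x_u)$ and second moment $Z\sum_u(x_u-\hat x_u)^2/w_u$.
\end{proof}

Fix the outcome of step 1, and apply the lemma on the support of $\alpha$ with
$w_u=\alpha(u)$, $x_u=\alpha(u)c_u$ and $\hat x_u=\alpha(u)\hat c_u$. The
conditional mean of $\hat\gamma$ is $\gamma$, and its conditional variance is at
most $\frac1k\sum_u\alpha(u)(c_u-\hat c_u)^2$. Now $\hat c_u$ is an average of
$k$ independent variables with mean $c_u$. Since $g^2\le g$, each of them has
variance at most $c_u$, so $\E(c_u-\hat c_u)^2\le c_u/k$. Averaging over step 1,
\begin{equation}\label{mean}
\E\hat\gamma=\gamma,\qquad \Var\hat\gamma\le\gamma/k^2 .
\end{equation}

Dividing distances by the diameter would give a bounded function, but only an
additive error bound. Instead we divide each distance by the length of the
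detour through a random pivot. Sampling in proportion to distance from a pivot
follows \cite{CCK}.

\medskip
\noindent{\bf Algorithm AVG:}
\begin{enumerate}
\item Choose a vertex $z$ uniformly at random, and search into and out of it.
Let $a_u=d(u,z)$, $b_v=d(z,v)$, $A=\sum_u a_u$ and $B=\sum_v b_v$.
\item Define $g(u,v)=d(u,v)/(a_u+b_v)$, except that $g(z,z)=0$. With $U$ the
uniform distribution, independently compute
$$\hat\gamma_1=\mathrm{MEAN}(a/A,\,U),\qquad
  \hat\gamma_2=\mathrm{MEAN}(U,\,b/B).$$
\item Return $\hat W=nA\hat\gamma_1+nB\hat\gamma_2$.
\end{enumerate}

The triangle inequality gives $0\le g\le1$. Let $\gamma_1$ and $\gamma_2$ be the
quantities estimated by the two calls. Summing the identity
$d(u,v)=a_u\,g(u,v)+b_v\,g(u,v)$ over all pairs gives
$W=nA\gamma_1+nB\gamma_2$. By (\ref{mean}), $\E[\hat W\mid z]=W$ for every $z$,
and
\begin{align*}
\Var[\hat W\mid z]&\le\frac{n^2A^2\gamma_1+n^2B^2\gamma_2}{k^2}\\
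&\le\frac{n(A+B)\,(nA\gamma_1+nB\gamma_2)}{k^2}
 =\frac{n(A+B)\,W}{k^2}.
\end{align*}
Since $z$ is uniform, $\E A=\E B=W/n$. Hence $\Var\hat W\le2W^2/k^2$. For
$k=\lceil3/\epsilon\rceil$, Chebyshev's inequality bounds the probability that
$|\hat W-W|>\epsilon W$ by $2/9$. The algorithm makes $4k+2$ searches and does
$O(kn)$ other work, so we have proved the following.

\begin{theorem}\label{main}
The average distance of a strongly connected weighted graph can be estimated
within a $1\pm\epsilon$ factor, with probability at least $7/9$, by
$O(1/\epsilon)$ searches. The time is $O((m+n\log n)/\epsilon)$, or
$O(m/\epsilon)$ with unit lengths.
\end{theorem}

\section{Unreachable Pairs}

Now let $G$ be any directed graph. Let $R(u)$ be the set of vertices reachable
from $u$, including $u$ itself. Write $r_u=|R(u)|$ and $N=\sum_u r_u$. For a
real function $f$, we wish to estimate
$$F=\sum_uF_u,\qquad\mbox{where } F_u=\sum_{v\in R(u)}f(d(u,v)).$$
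The error will depend on $S=\sum_u\sum_{v\in R(u)}f(d(u,v))^2$.

A uniform sample may miss most of the sets $R(u)$, so we use Cohen's method
\cite{Cohen} to sample from all of them at once. In a {\em sweep}, each vertex
draws an independent rank from the exponential distribution with mean $1$. We
then find, for every $u$, the vertex $v(u)$ of least rank in $R(u)$, its rank
$M(u)$, and the distance $d(u,v(u))$.

A sweep costs no more than a search, up to a constant factor. We find all
$v(u)$ in linear time by visiting the strong components in reverse topological
order. Any vertex $x$ on a path from $u$ to $v(u)$ satisfies
$v(u)\in R(x)\subseteq R(u)$, and hence $v(x)=v(u)$. We may therefore discard
each edge whose ends have different values of $v(\cdot)$. One backward
shortest-path computation, started simultaneously from all $x$ with $v(x)=x$,
then gives the required distances.

\medskip
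\noindent{\bf Algorithm REACH} (for $k\ge2$){\bf:}
\begin{enumerate}
\item Perform $k$ independent sweeps, with results $v_j(u)$ and $M_j(u)$. For
every $u$, set
$$\hat r_u=\frac{k-1}{\sum_jM_j(u)},\qquad
  \bar f_u=\frac1k\sum_jf(d(u,v_j(u))),\qquad \hat F_u=\hat r_u\bar f_u .$$
\item Let $Z=\sum_u\hat r_u$. Draw $u_1,\dots,u_k$ independently, choosing $u$
with probability $\hat r_u/Z$. Search out of each of them, obtaining $F_{u_i}$
exactly.
\item Return
$$\hat F=\sum_u\hat F_u+\frac Zk\sum_{i=1}^k
  \frac{F_{u_i}-\hat F_{u_i}}{\hat r_{u_i}} .$$
\end{enumerate}

Step 1 is essentially the directed estimator of \cite{CDPW}. We bound the error
that remains after the correction.

\begin{theorem}\label{reach}
Algorithm REACH uses $k$ sweeps and $k$ searches, and satisfies
$$\E|\hat F-F|\le\frac{\sqrt{NS}}{k-1}.$$
\end{theorem}

\begin{proof}
Fix $u$. The minimum of $r_u$ independent ranks is exponential with rate $r_u$.
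The vertex attaining it is uniform in $R(u)$ and independent of the minimum.
Thus $\hat r_u$ and $\bar f_u$ are independent. The sum $\sum_jM_j(u)$ has the
gamma distribution with shape $k$ and rate $r_u$, whose mean is $k/r_u$ and whose
reciprocal has mean $r_u/(k-1)$. So
$$\E\hat r_u=r_u,\qquad \E[1/\hat r_u]=\frac{k}{(k-1)r_u}.$$
Let $\phi$ and $\sigma^2$ be the mean and variance of $f(d(u,v))$ for $v$ uniform
in $R(u)$. Then $F_u=r_u\phi$, $\E\bar f_u=\phi$ and
$\E\bar f_u^{\,2}=\phi^2+\sigma^2/k$, and therefore
\begin{align*}
\E\frac{(F_u-\hat F_u)^2}{\hat r_u}
&=F_u^2\,\E[1/\hat r_u]-2F_u\E\bar f_u+\E\hat r_u\,\E\bar f_u^{\,2}\\
&=\frac{r_u\phi^2}{k-1}+\frac{r_u\sigma^2}{k}
\le\frac1{k-1}\sum_{v\in R(u)}f(d(u,v))^2 .
\end{align*}
Put $Q=\sum_u(F_u-\hat F_u)^2/\hat r_u$. We have shown that $\E Z=N$ and
$\E Q\le S/(k-1)$. By Lemma~\ref{diff}, given step 1, $\hat F$ has mean $F$ and
variance at most $ZQ/k$. Two uses of the Cauchy--Schwarz inequality now give
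$$\E|\hat F-F|\le\E\sqrt{ZQ/k}\le\sqrt{\E Z\,\E Q/k}\le\frac{\sqrt{NS}}{k-1}.
\qedhere$$
\end{proof}

Let $P=N-n$ be the number of ordered pairs of distinct vertices joined by a
path, and let $W$ now be the sum of the finite distances. We assume that $P>0$.

\begin{corollary}
In any directed graph, with probability at least $3/4$, we can estimate $P$
within a $1\pm\epsilon$ factor in time $O((m+n)/\epsilon)$. With unit lengths, we
can likewise estimate $W/P$ in time $O((m+n)n^{1/3}/\epsilon)$.
\end{corollary}

\begin{proof}
Lengths do not affect $P$, so we take them to be $1$ in both parts. Delete loops
and then isolated vertices, which changes neither $P$ nor $W$. Now $P\ge n/2$, so
$N\le3P\le3W$.

Take $f(0)=0$ and $f(d)=1$ for $d>0$. Then $F=S=P$, and the expected error is at
most $\sqrt3P/(k-1)$. The first claim follows from Markov's inequality with
$k=\lceil7/\epsilon\rceil+1$.

Next take $f(d)=d$, and let $L$ be the largest finite distance. Then $F=W$ and
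$S\le LW$, so the expected relative error is at most $\sqrt{NL/W}/(k-1)$. The
pairs on a shortest path of length $L$ alone contribute $L(L+1)(L+2)/6$ to $W$.
Hence $L\le(6W)^{1/3}$, and
$$\frac{NL}{W}\le\frac{6^{1/3}N}{W^{2/3}}\le(54N)^{1/3}\le4n^{2/3}.$$
With $k=\lceil64n^{1/3}/\epsilon\rceil+1$, the estimates of $W$ and $P$ each have
expected relative error at most $\epsilon/32$. With probability at least $3/4$
both errors are at most $\epsilon/4$, and then the quotient is within a
$1\pm\epsilon$ factor of $W/P$.
\end{proof}

Since also $NL/W\le3L$, a known bound $L$ on the finite distances lets us replace
$n^{1/3}$ by $\sqrt L$. For small worlds, and fixed $\epsilon$, the time is
therefore nearly linear.

The proof of Theorem~\ref{reach} also applies when $R(u)$ is the set of vertices
within a given distance $t$ of $u$. In this case a sweep can be performed in
expected time $O((m+n\log n)\log n)$ \cite{Cohen}. Taking $f=1$, we obtain the
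number of pairs within distance $t$, to a $1\pm\epsilon$ factor, from
$O(1/\epsilon)$ sweeps and searches, where \cite{Cohen} uses $O(1/\epsilon^2)$
sweeps.

\section{Lower Bounds}

We now show that Theorem~\ref{main} is optimal among algorithms that learn about
the graph through searches. Such an algorithm may choose its searches adaptively
and do unlimited computation between them. In this section $n$ and $1/\epsilon$
are larger than a suitable constant, and $|x|$ is the number of ones in a binary
array $x$.

\begin{lemma}[Chakrabarti and Regev \cite{CR}]\label{ghd}
Alice holds $x\in\{0,1\}^\ell$ and Bob holds $y\in\{0,1\}^\ell$. It is promised
that $|x\oplus y|$ is either at most $\ell/2-\sqrt\ell$ or greater than
$\ell/2+\sqrt\ell$. Any randomized protocol that decides which, with probability
at least $2/3$, exchanges $\Omega(\ell)$ bits, even with shared randomness.
\end{lemma}

We encode two $K\times K$ binary arrays $x$ and $y$, where $4K+2\le n$, in an
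unweighted undirected graph. It is a variant of the graph used by Frischknecht et
al.\ \cite{FHW} for the diameter.

Alice's side has vertices $p_1,\dots,p_K$ and $q_1,\dots,q_K$, all adjacent to a
hub $h$, and has the edge $p_iq_j$ when $x_{ij}=1$. Bob's side is built in the
same way from $y$, with vertices $p'_i$, $q'_j$ and $h'$. The two sides are
joined by the $2K+1$ edges $p_ip'_i$, $q_jq'_j$ and $hh'$. We call these $4K+2$
vertices the {\em core}. Let
$$w=\Bigl\lfloor\frac{n-2}{4K}\Bigr\rfloor\ge\frac n{16K}.$$
Attach $w-1$ leaves to each core vertex other than the hubs, and attach enough
leaves to $h$ to make $n$ vertices in all.

Through the hubs, any two core vertices are within distance $3$, so the diameter
is at most $5$. Checking for common neighbors shows that the only core distances
that depend on $x$ or $y$ are
\begin{gather*}
d(p_i,q_j)=2-x_{ij},\qquad d(p'_i,q'_j)=2-y_{ij},\\
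d(p_i,q'_j)=d(p'_i,q_j)=3-\max\{x_{ij},y_{ij}\}.
\end{gather*}
Each of these four distances occurs in $2w^2$ terms of $W$. Since
$2|x\vee y|=|x\oplus y|+|x|+|y|$, we get
\begin{equation}\label{gadget}
W=C-2w^2\bigl(|x\oplus y|+2|x|+2|y|\bigr),
\end{equation}
where $C$ depends only on $n$ and $K$. Moreover, the outcome of any search is
determined by row $i$ of both arrays, for some $i$, or by column $j$ of both
arrays, for some $j$.

\begin{theorem}\label{lower}
Estimating the average distance within a $1\pm\epsilon$ factor, with probability
$2/3$, requires $\Omega(\min\{n,1/\epsilon\})$ searches, even in unweighted
undirected graphs of diameter at most $5$.
\end{theorem}

\begin{proof}
Take $K=\lfloor\min\{1/(700\epsilon),(n-2)/4\}\rfloor$. Alice and Bob exchange
$|x|$ and $|y|$ and then simulate the algorithm together, using $2K$ bits for each
search. Since $W\le5n^2$, equation (\ref{gadget}) turns a correct output into an
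estimate of $|x\oplus y|$ with error at most
$$\frac{5\epsilon n^2}{2w^2}\le640\epsilon K^2<K.$$
This solves the problem of Lemma~\ref{ghd} with $\ell=K^2$. An algorithm making
$T$ searches therefore has $2KT+O(\log K)=\Omega(K^2)$, so $T=\Omega(K)$.
\end{proof}

The same graph shows that no similar improvement is possible for the individual
vertices.

\begin{theorem}
Estimating all of the sums $\sum_vd(u,v)$ within a $1\pm\epsilon$ factor, with
probability $2/3$, requires $\Omega(\min\{n,1/\epsilon^2\})$ searches.
\end{theorem}

\begin{proof}
Take $K=\lfloor\min\{10^{-5}/\epsilon^2,(n-2)/4\}\rfloor$, let $y=0$, and choose
$x$ uniformly at random. Consider an algorithm making at most $K/4$ searches, and
fix its random choices. We may answer each search by revealing a whole row or
column of $x$. At the end, let $i$ be the first unrevealed row. Given what has
been revealed, at least $3K/4$ entries of this row are independent fair bits, so
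the row sum takes any one value with probability at most $(3K/4)^{-1/2}$.

We have $\sum_vd(p_i,v)=C'-2w\sum_jx_{ij}\le5n$, where $C'$ does not depend on
$x$. The output for $p_i$ can thus be correct only if the row sum lies in a fixed
interval of length $5\epsilon n/w\le80\epsilon K$. This has probability at most
$(80\epsilon K+1)(3K/4)^{-1/2}$, which is less than $1/2$ for large $K$.
\end{proof}

Finally we consider the CONGEST model, in which the vertices of a connected
unweighted undirected graph are processors, and each edge carries $O(\log n)$
bits per round. Here the lower bound applies to all algorithms.

\begin{theorem}
A network of diameter $D$ can estimate its average distance within a
$1\pm\epsilon$ factor, with probability $2/3$, in $O(D+\min\{n,1/\epsilon\})$
rounds. Any algorithm needs $\Omega(\min\{n,1/\epsilon\}/\log n)$ rounds, even
when $D\le5$.
\end{theorem}

\begin{proof}
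For the lower bound, use the graph of Theorem~\ref{lower}. Alice and Bob each
simulate one side. Only $2K+1$ edges join the sides, so a round costs
$O(K\log n)$ bits, and Lemma~\ref{ghd} forces $\Omega(K/\log n)$ rounds.

For the upper bound, we use the fact that every vertex can learn its distances to
$k$ marked vertices in $O(k+D)$ rounds \cite{LP}. If $\epsilon<1/n$, we mark all
vertices and sum the distances along a breadth-first tree. Otherwise we run AVG
with accuracy $\epsilon/2$, as follows.

To draw samples, we sum the vertex weights up the tree. Then, starting at the
root, each vertex divides its quota of samples at random between itself and its
children's subtrees, in proportion to their weights. This takes $O(D)$ rounds. In
$O(k+D)$ further rounds we broadcast $n$, $A=B$, and the name, multiplicities and
pivot distance of each sample, and we compute the distances to the samples.

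The estimate $\hat W$ is a linear combination of values $g(u,v)$ in which $u$ or
$v$ is a sample, and the other vertex now knows both the value and its
coefficient. Assign each term to one vertex that knows it. Every vertex adds its
terms and rounds the result to a multiple of $n^{-3}$, and we sum these numbers up
the tree. Rounding changes $\hat W$ by at most $n^{-2}\le\epsilon W/2$.
\end{proof}

\small
\begin{thebibliography}{99}
\itemsep 0pt
\bibitem{ACP} R. R. Amossen, A. Campagna, and R. Pagh. Better size estimation
for sparse matrix products. {\em Algorithmica} 69, 2014.
\bibitem{Backstrom} L. Backstrom, P. Boldi, M. Rosa, J. Ugander, and S. Vigna.
Four degrees of separation. {\em Proc. ACM Web Science}, 2012.
\bibitem{Broder} A. Broder et al. Graph structure in the web. {\em Computer
Networks} 33, 2000.
\bibitem{CR} A. Chakrabarti and O. Regev. An optimal lower bound on the
communication complexity of gap-Hamming-distance. {\em SIAM J. Comput.} 41, 2012.
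\bibitem{CCK} S. Chechik, E. Cohen, and H. Kaplan. Average distance queries
through weighted samples in graphs and metric spaces: high scalability with
tight statistical guarantees. {\em Proc. APPROX/RANDOM}, 2015. arXiv:1503.08528.
\bibitem{Cohen} E. Cohen. Size-estimation framework with applications to
transitive closure and reachability. {\em J. Comput. Syst. Sci.} 55, 1997.
\bibitem{CDPW} E. Cohen, D. Delling, T. Pajor, and R. F. Werneck. Computing
classic closeness centrality, at scale. {\em Proc. COSN}, 2014. arXiv:1409.0035.
\bibitem{EW} D. Eppstein and J. Wang. Fast approximation of centrality.
{\em Proc. SODA}, 2001. arXiv:cs/0009005.
\bibitem{FT} M. L. Fredman and R. E. Tarjan. Fibonacci heaps and their uses in
improved network optimization algorithms. {\em J. ACM} 34, 1987.
\bibitem{FHW} S. Frischknecht, S. Holzer, and R. Wattenhofer. Networks cannot
compute their diameter in sublinear time. {\em Proc. SODA}, 2012.
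\bibitem{GR} O. Goldreich and D. Ron. Approximating average parameters of
graphs. {\em Random Structures \& Algorithms} 32, 2008.
\bibitem{GMRSW} P. Gopalan, R. Meka, P. Raghavendra, M. Singhal, and
A. Wigderson. The communication complexity of distributed estimation. Preprint,
2025.
\bibitem{Indyk} P. Indyk. Sublinear time algorithms for metric space problems.
{\em Proc. STOC}, 1999.
\bibitem{LP} C. Lenzen and D. Peleg. Efficient distributed source detection with
limited bandwidth. {\em Proc. PODC}, 2013.
\bibitem{SSW} C.-E. S\"arndal, B. Swensson, and J. Wretman. {\em Model Assisted
Survey Sampling}. Springer, 1992.
\bibitem{WS} D. J. Watts and S. H. Strogatz. Collective dynamics of
`small-world' networks. {\em Nature} 393, 1998.
\bibitem{WZ} D. P. Woodruff and Q. Zhang. Distributed statistical estimation of
matrix products with applications. {\em Proc. PODS}, 2018.
\end{thebibliography}
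\end{document}
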